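\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\kand}{k\mathsf{AND}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tO}{\widetilde O}
\newcommand{\amm}{\underline{\alpha}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{Sketching symmetric Boolean CSPs:\\ exact ratios and the limits of the max-min method}
\author{Claude}
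\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(f)$ be the optimal ratio for approximating $\textsf{Max-CSP}(f)$ by sketches of size $o(\sqrt n)$. Boyland, Hwang, Prasad, Singer, and Velusamy computed $\alpha(f)$ for $\kand$, for one other infinite family, and for finitely many further symmetric predicates. They asked whether their ``max-min method'' determines $\alpha(f)$ for every symmetric $f$.

We give an exact formula for $\alpha(f)$ for \emph{every} symmetric predicate of large arity $k$ whose accepted Hamming weights are at least $k/2+0.64\sqrt k$. For threshold functions, we get a formula in all arities once the threshold is at least $(k+\sqrt k+1)/2$. We also determine the ratio of ``exactly $\frac{k+1}2$ of $k$'' for all odd $k$; it was known for $k\le51$.

We answer the question about the max-min method negatively, and we find the sharp boundaries, on the scale $\sqrt k$, at which the method fails. For threshold functions beyond the boundary we determine the advantage over a random assignment asymptotically. In particular, majority has ratio $\frac12+\frac{1+o(1)}{k\sqrt{8\ln k}}$, while the max-min method certifies at most $\frac12+O(k^{-7/6})$.
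\end{abstract}

\section{Introduction}

We study how well small sketches approximate constraint satisfaction problems with a symmetric Boolean predicate. We first fix terminology.

\subsection{Setup: Sketching symmetric Boolean CSPs}

An instance of $\textsf{Max-CSP}(f)$, for $f:\{-1,1\}^k\to\{0,1\}$, is a list of constraints on $n$ variables. Each constraint applies $f$ to literals of $k$ distinct variables. The \emph{value} is the largest fraction of constraints that one assignment satisfies. An $\alpha$-approximation outputs, with probability at least $2/3$, a number between $\alpha$ times the value and the value. A \emph{sketching algorithm} is a streaming algorithm whose state on a concatenation of two streams is determined by its states on the two parts. Let $\rho=\rho(f)$ be the fraction of inputs that $f$ accepts.

The predicate $f_{S,k}$ accepts the inputs whose weight (number of $1$'s) lies in $S$. Examples are the threshold functions $\Th^s_k=f_{\{s,\dots,k\},k}$ and the exact weight functions $\Ex^s_k=f_{\{s\},k}$. Thus $\kand=\Th^k_k$, and $\Maj_k=\Th^{(k+1)/2}_k$ for odd $k$. If $S$ meets both $[0,k/2]$ and $[k/2,k]$, the trivial ratio $\rho$ is optimal in $o(\sqrt n)$ space \cite{CGSV21}. So, negating inputs if needed, we assume $\emptyset\ne S\subseteq(k/2,k]$. Throughout,
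\[
s=\min S,\qquad \sigma=2s-k,\qquad h=\lfloor k/2\rfloor .
\]
For $\theta\in[-1,1]$ put $p=\frac{1+\theta}2$, $q=\frac{1-\theta}2$ and $r=p/q$. Our formulas use the polynomials
\[
L_i(\theta)=\Pr[\Bin(i,p)+\Bin(k-i,q)\in S],\qquad 0\le i\le k,
\]
where the two binomials are independent. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $\tO$ hides powers of $\log k$.

\subsection{Prior work and motivations}

\subsubsection{Prior results}

Chou, Golovnev, Sudan, and Velusamy \cite{CGSV21} showed that every $f$ has a critical ratio $\alpha(f)$. Any smaller ratio is achieved by a linear sketch of size $O(\log n)$, and any larger ratio needs sketches of size $\Omega(\sqrt n)$. Earlier, Chou, Golovnev, and Velusamy \cite{CGV20} had found the ratio $4/9$ for $2\mathsf{AND}$.

The closest work to ours is that of Boyland, Hwang, Prasad, Singer, and Velusamy \cite{BHP}. Their main theorem can be written as
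\[
\alpha(\kand)=\frac kh\Big(\frac{h+1}{2h+1}\Big)^h\Big(\frac h{2h+1}\Big)^{k-h}.
\]
They also computed $\alpha$ for $\Th^{k-1}_k$ with $k$ even, for $\Ex^{(k+1)/2}_k$ with $k\le51$, and for fifteen more predicates. Their \emph{max-min method} guesses and verifies a saddle point of the optimization problem that defines $\alpha$ (see Section~\ref{sec:maxmin}). We know of no later work that extends this list of symmetric predicates.

\subsubsection{Questions from previous work}

This leaves three questions. The second is posed explicitly in \cite{BHP}.
\begin{enumerate}
\item Is the formula for $\kand$ a case of a general formula?
\item Does the max-min method apply to all symmetric predicates?
\item What is the ratio when the method does not apply?
\end{enumerate}

\subsection{Our results}

\subsubsection{The sketching approximability of general symmetric functions}

Let $c_0=(2-2\ln2)^{-1/2}\approx1.2765$.

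\begin{theorem}\label{thm:main}
For every $\epsilon>0$, all sufficiently large $k$, and every $S$ with $\sigma\ge(c_0+\epsilon)\sqrt k$,
\begin{equation}\label{eq:main}
\alpha(f_{S,k})=s\,\max_{0\le\theta\le1}\ \min_{1\le i\le k}\frac{L_i(\theta)}i .
\end{equation}
If $S$ is an interval, this equals $\frac shL_h(\theta^*)$, where $\theta^*$ is the unique root in $(0,1)$ of
\begin{equation}\label{eq:root}
hL_{h+1}(\theta)=(h+1)L_h(\theta).
\end{equation}
The constant $c_0$ cannot be decreased.
\end{theorem}

The next corollary extends the limit $\alpha(\kand)/2\rho\to1$ of \cite{BHP} to all symmetric predicates.

\begin{corollary}\label{cor:all}
Uniformly over all nonempty $S\subseteq(k/2,k]$, we have $\alpha(f_{S,k})=(1-O(k^{-1/2}))\frac{2s}k\rho$. Hence logarithmic-space sketches come within a factor $1-O(k^{-1/2})$ of the best ratio of any single-pass streaming algorithm with $o(n)$ space.
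\end{corollary}

\subsubsection{Threshold and exact weight functions of every arity}

Let $c_*\approx0.325$ be the unique positive solution of $\Phi\big(\Phi(-c)/\varphi(c)-c\big)=2\Phi(-c)$.

\begin{theorem}\label{thm:th}
Let $f=\Th^s_k$ with $\sigma\ge3$. Then \eqref{eq:root} has a unique root $\theta^*\in(0,1)$, and
\[
\alpha(\Th^s_k)\le\frac shL_h(\theta^*),\quad\text{with equality if and only if}\quad \frac{L_k(\theta^*)}k\ge\frac{L_h(\theta^*)}h .
\]
Equality holds whenever $\sigma\ge\sqrt k+1$. For every $\epsilon>0$ and large $k$, it holds whenever $\sigma\ge(c_*+\epsilon)\sqrt k$.
\end{theorem}

For $s=k$, equation \eqref{eq:root} reads $r=(h+1)/h$, which recovers $\alpha(\kand)$ for $k\ge3$. For $\Th^{k-1}_k$ with odd $k\ge7$, a case left open in \cite{BHP}, it is the cubic
\[
h^2r^3-(h^2+h+1)r^2+(h^2-1)r-h(h+1)=0 .
\]
The theorem also determines $\alpha(\Th^6_8)\approx0.20854$, for which \cite{BHP} had numerical bounds.

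\begin{theorem}\label{thm:ex}
Let $k\ge5$, and suppose $\sigma=1$ or $\sigma\le\sqrt k-k^{1/4}$. Then
\[
\alpha(\Ex^s_k)=\binom ks\max_{0\le p\le1}\Big(\frac sk\,p^sq^{k-s}+\frac{k-s}k\,p^{k-s}q^s\Big).
\]
\end{theorem}

The case $\sigma=1$ is the formula that \cite{BHP} verified by computer for $k\le51$.

\subsubsection{Incompleteness of the max-min method}

Each exact formula above comes from a saddle point. For both families, the next theorem shows that the ranges above are asymptotically the whole range in which the method works.

\begin{theorem}\label{thm:fail}
The max-min method does not apply to $\Ex^3_4$, whose ratio is
\[
\alpha(\Ex^3_4)=\max_{0\le\theta\le1}\frac{(1+\theta)(1-\theta^3)}{4+2\theta^3(1-\theta)}\approx0.3218 .
\]
For every $\epsilon>0$ and large $k$, it also does not apply to $\Th^s_k$ with $\sigma\le(c_*-\epsilon)\sqrt k$, nor to $\Ex^s_k$ with $(1+\epsilon)\sqrt k\le\sigma\le(c_0-\epsilon)\sqrt k$.
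\end{theorem}

\subsubsection{Threshold functions near majority}

\begin{theorem}\label{thm:maj}
The following hold as $k\to\infty$.
\begin{enumerate}
\item[(i)] For odd $k$, $\displaystyle\alpha(\Maj_k)=\frac12+\frac{1+o(1)}{k\sqrt{8\ln k}}$.
\item[(ii)] If $2\le\sigma=o(\sqrt k)$, then $\displaystyle\alpha(\Th^s_k)=\rho+\frac{(1+o(1))\,\sigma}{2k\sqrt{\ln(k/\sigma^2)}}$.
\item[(iii)] If $\sigma/\sqrt k\to c\in(0,\infty)$, then $\alpha(\Th^s_k)=\rho\,\big(1+(\kappa(c)+o(1))\sigma/k\big)$, where
\[
\kappa(c)=\min\Big\{1,\ \inf_M\sup_{u\in\R}\frac{\E\,\Phi(uM-c)-\Phi(-c)}{\Phi(-c)\,\E M}\Big\}>0
\]
and $M$ ranges over random variables in $[-1,1]$ with positive mean.
\end{enumerate}
\end{theorem}

Together with \eqref{eq:second} below, this gives the leading term of $\alpha-\rho$ for all threshold functions.

\subsection{Related work}

Chou, Golovnev, Shahrasbi, Sudan, and Velusamy \cite{mon} decided whether $\alpha>\rho$ for several families of weighted majorities. Polynomial-time approximation of majority-like predicates was studied by Hast \cite{Has05} and by Cheraghchi, H{\aa}stad, Isaksson, and Svensson \cite{CHIS}.

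With $o(n)$ space, the optimal single-pass ratio is now known to be the integrality ratio of the basic LP \cite{STV,FMW,ABF}. The lower bound generalizes \cite{CGS}, and we use it only in Corollary~\ref{cor:all}. We do not address whether $\alpha(f)$ is optimal for general $o(\sqrt n)$-space streaming algorithms; see \cite{Sin25}.

\section{Our techniques}

\subsection{The framework of \cite{CGSV21} for symmetric functions}

Let $m_i=2i/k-1$. For a distribution $\cD$ on the levels $\{0,\dots,k\}$, define
\[
\mu(\cD)=\E_{i\sim\cD}\,m_i,\qquad \lambda(\cD,\theta)=\E_{i\sim\cD}L_i(\theta),\qquad \gamma(\mu)=\max\{\cD_Y(S):\mu(\cD_Y)=\mu\}.
\]
Let $\delta_i$ be the point mass at $i$, and let $\cU=\Bin(k,\frac12)$. Then $\lambda(\cU,\theta)=\lambda(\cD,0)=\rho$.

\begin{theorem}[\cite{CGSV21}, in the form of {\cite[\S\S2--3]{BHP}}]
Taking the infimum over $\cD$ with $\gamma(\mu(\cD))>0$,
\[
\alpha(f_{S,k})=\inf_{\cD}\ \max_{|\theta|\le1}\frac{\lambda(\cD,\theta)}{\gamma(\mu(\cD))}.
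\]
If $\mu(\cD)\le\sigma/k$, then $\gamma(\mu(\cD))=\frac{1+\mu(\cD)}{1+\sigma/k}=\frac1s\E_{i\sim\cD}\,i$.
\end{theorem}

\subsection{The max-min method}\label{sec:maxmin}

Let $\amm=\sup_\theta\inf_\cD\lambda(\cD,\theta)/\gamma(\mu(\cD))$, so that $\amm\le\alpha$. As in \cite{BHP}, the max-min method \emph{applies} if $\amm=\alpha$. We also need the easy direction of duality for a random $\theta$.

\begin{lemma}\label{lem:dual}
Let $\pi$ be a distribution on $[-1,1]$, let $a\ge0$, and let $A$ be an affine function with $a\mathbf 1_S(i)\le A(i)\le\E_{\theta\sim\pi}L_i(\theta)$ for all $i$. Then $\alpha\ge a$. If $\pi$ is a point mass, then $\amm\ge a$.
\end{lemma}

\begin{proof}
If $\mu(\cD_Y)=\mu(\cD)$, then $a\cD_Y(S)\le\E_{\cD_Y}A=\E_\cD A\le\E_\pi\lambda(\cD,\theta)$.
\end{proof}

Taking $A(i)$ proportional to $i$ gives the first bound below, for every $\theta$. Taking $\theta=0$ or $\cD=\cU$ gives the other two.
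\begin{equation}\label{eq:easy}
\amm\ge s\min_{i\ge1}L_i(\theta)/i,\qquad\qquad \rho\le\alpha\le(1+\sigma/k)\rho .
\end{equation}

\subsection{Our contribution: Saddle points without guessing}

A stationary pair $(\cD,\theta)$ is a saddle point only if $\theta$ \emph{globally} maximizes the degree-$k$ polynomial $\lambda(\cD,\cdot)$. We prove this from differential equations for the noise kernel, so we never need to solve for $\cD$ or $\theta$.

Near majority there is no saddle point. The question then becomes how large the slope of $\lambda(\cD,\cdot)$ at $0$ can be relative to its maximum. Bernstein's inequality for polynomials gives one bound of this kind. Such bounds are used to isolate the linear part of a Boolean function by varying the noise rate in \cite{DFKO,Bar}. Here that bound loses a polynomial factor. We prove an inequality for functions with Gaussian growth, and we show that it is sharp using a product of parabolic cylinder functions.

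\section{Formulas and estimates for $L_i$}

For independent uniform $\mathbf y,\mathbf z\in\{-1,1\}^k$ of weights $i$ and $j$, let $G_\theta(i,j)=\E\prod_l(1+\theta y_lz_l)$. This is symmetric in $i,j$, and $G_{-\theta}(i,j)=G_\theta(k-i,j)$. Also
\[
K^k(i,j):=\Pr[\Bin(i,p)+\Bin(k-i,q)=j]=2^{-k}\tbinom kjG_\theta(i,j).
\]
Hence $L_i=\rho\,\E_{j\sim\nu_S}G_\theta(i,j)$, where $\nu_S$ is $\cU$ conditioned on $S$. We write $\xi=2i-k$ and $x=2j-k$. Primes on $L_i$ and $G_i$ denote $\partial_\theta$.

\subsection{Exact identities}

The next identities are classical relations for the Ehrenfest kernel.

\begin{lemma}\label{lem:id}
Fix $j$ and $0<\theta<1$. Write $G_i=G_\theta(i,j)$ and
\[
B_i=(j-i)r+\frac{k-j-i}r=\frac{2\theta x-\xi(1+\theta^2)}{1-\theta^2}.
\]
Then
\begin{gather}
2\theta G_i'=kG_i-iG_{i-1}-(k-i)G_{i+1},\label{eq:der}\\
(k-i)G_{i+1}-iG_{i-1}=B_iG_i,\label{eq:rec}\\
2\theta G_i'=(k+B_i)G_i-2(k-i)G_{i+1},\qquad 2\theta G_{i+1}'=(k-B_{i+1})G_{i+1}-2(i+1)G_i.\label{eq:sys}
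\end{gather}
\end{lemma}

\begin{proof}
On $\prod_l(1+\theta y_lz_l)$, the operator $2\theta\partial_\theta$ acts as the sum over $l$ of the decrease caused by flipping $y_l$. This gives \eqref{eq:der}. The polynomial $\Gamma(z)=\sum_i\binom kiG_iz^i$ equals $2^k(q+pz)^j(p+qz)^{k-j}$, so
\[
(1+rz)(1+z/r)\,\partial_z\Gamma=(jr+(k-j)/r+kz)\,\Gamma .
\]
Comparing coefficients gives \eqref{eq:rec}. The two identities together give \eqref{eq:sys}.
\end{proof}

\begin{lemma}\label{lem:decay}
If $x>0$, $0<\theta_0<1$ and $\theta_0(x^2-k)>2x\max\{\xi,0\}$, then $G_i'<0$ on $[\theta_0,1)$.
\end{lemma}

\begin{proof}
Eliminating $G_{i+1}$ from \eqref{eq:sys} gives
\[
\Big(\frac{1-\theta^2}{\theta^k}G_i'\Big)'=-\frac{Q\,G_i}{\theta^{k+1}(1-\theta^2)},\qquad Q=k\theta(1-\theta^2)+(\xi-\theta x)(x-\theta\xi).
\]
On $[\theta_0,1)$ we have $Q\le2x\max\{\xi,0\}-\theta(x^2-k)<0$. So $\theta^{-k}(1-\theta^2)G_i'$ increases strictly to its value $0$ at $\theta=1$.
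\end{proof}

\begin{lemma}\label{lem:int}
If $S$ is an interval and $0<\theta<1$, then $L_i$ is log-concave in $i$. (So is $G_\theta(i,j)$ for every $j$.) If moreover $1<i<k$ and $y=L_i/L_{i-1}$ lies in $(1,\frac i{i-1}]$, then
\[
2\theta L_i'/L_i\ge(y-1)(2i-k-1),
\]
with strict inequality unless $y=\frac i{i-1}$.
\end{lemma}

\begin{proof}
A bivariate form $\sum_j\binom kja_jw^jz^{k-j}$ is Lorentzian exactly when $(a_j)$ is nonnegative and log-concave with no internal zeros. Nonnegative linear substitutions preserve this property \cite[Example 2.26 and Theorem 2.10]{BH}. Log-concavity therefore follows from
\[
\sum_i\tbinom kiL_iw^iz^{k-i}=\sum_{j\in S}\tbinom kj(pw+qz)^j(qw+pz)^{k-j}.
\]
Thus $L_{i+1}\le yL_i$, and \eqref{eq:der} gives $2\theta L_i'/L_i\ge(y-1)(i/y-k+i)$. Finally $i/y\ge i-1$.
\end{proof}

\subsection{Expansions}

\begin{lemma}\label{lem:taylor}
Let $\nu$ be a distribution on levels, and let $X=2j-k$ for $j\sim\nu$. Suppose $A\ge1$ and $\|X\|_d\le A\sqrt{kd}$ for all $d\ge1$. There is a polynomial $F_\nu(\theta,m)=\sum_{d=0}^kb_d(m)\theta^d$ with $F_\nu(\theta,m_i)=\E_\nu G_\theta(i,j)$,
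\[
b_0=1,\qquad b_1=m\,\E X,\qquad b_2=\frac{(km^2-1)(\E X^2-k)}{2(k-1)},
\]
and $|b_d(m)|\le\big(8e^4A(1+|m|\sqrt{k/d})\big)^d$ for all $d\ge1$ and complex $m$.
\end{lemma}

\begin{proof}
Expanding the product gives $G_\theta(i,j)=\sum_d\binom kd\chi_d(\xi)\chi_d(x)\theta^d$, where $\chi_d(\xi)=\E\,y_1\cdots y_d$. The quantity $\binom kd\chi_d(\xi)$ is the coefficient of $z^d$ in $(1-z^2)^{k/2}e^{\xi\artanh z}$, so it is a polynomial in $\xi$. On the circle $|z|=d/(2|\xi|+2\sqrt{kd})\le\frac12$, this function has modulus at most $e^{2d}$. Cauchy's estimate gives
\[
\tbinom kd|\chi_d(\xi)|\le\big(2e^2\sqrt{k/d}\,(1+|\xi|/\sqrt{kd})\big)^d .
\]
Put $b_d(m)=\binom kd\chi_d(km)\E\chi_d(X)$. The bound follows from $\binom kd\ge(k/d)^d$ and Minkowski's inequality. The first coefficients come from $\chi_1=\xi/k$ and $\chi_2=\frac{\xi^2-k}{k(k-1)}$.
\end{proof}

\begin{lemma}\label{lem:cum}
For complex $\theta$ in a fixed disc about $0$, uniformly in $i,j$,
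\[
\ln G_\theta(i,j)=\frac{\theta\xi x}k-\frac{\theta^2\xi^2}{2k}+O\big(|\theta|^2(1+x^2/k)+k|\theta|^3\big).
\]
If $x=0$, then $k|\theta|^3$ may be replaced by $k|\theta|^4$.
\end{lemma}

\begin{proof}
With $\theta=\tanh t$ and $Z=\langle\mathbf y,\mathbf z\rangle$, we have $G_\theta=\E e^{tZ}/\cosh^kt$. Up to a shift, $Z/4$ is hypergeometric, and hence is distributed as a sum of at most $k$ independent Bernoulli variables \cite{VM}. So $\ln G_\theta$ is analytic and $O(k)$ on a fixed disc. It is even when $x=0$. Its first two Taylor coefficients are $\E Z=\xi x/k$ and $(\operatorname{Var}Z-k)/2$, where $\operatorname{Var}Z=\frac{(k^2-\xi^2)(k^2-x^2)}{k^2(k-1)}$.
\end{proof}

\subsection{Gaussian limits}

Suppose $\sigma/\sqrt k\to c\in(0,\infty)$. Define the \emph{profile}
\[
\psi(z)=\Phi(z-c)/\Phi(-c)\ \text{ for }\Th^s_k,\qquad \psi(z)=e^{cz-z^2/2}\ \text{ for }\Ex^s_k .
\]
Put $a_1=\psi'(0)$ and $g(z)=\psi(z)-1-a_1z$.

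\begin{lemma}\label{lem:limit}
The polynomials $F_{\nu_S}(u/\sqrt k,m)$ converge to $\psi(um)$ locally uniformly on $\mathbb C^2$. Suppose that a finitely supported distribution $\pi$ on $\R$ satisfies $\E_{u\sim\pi}\psi(um)\ge1+am+\epsilon m^2$ on $[-1,1]$, where $0<a<1$ and $\epsilon>0$. Then $\alpha/\rho\ge1+(a-o(1))\sigma/k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:taylor} applies with $A=O(1)$; for thresholds, use Khintchine's inequality and $\rho=\Omega(1)$. The $d$th term is at most $(C|u|(1+|m|)/\sqrt d)^d$, so the polynomials are locally uniformly bounded. For real $u$ and $m_i\to m$, they converge by the central limit theorem or by Lemma~\ref{lem:cum}. Vitali's theorem gives the first claim.

Let $\Psi_k(m)=\E_\pi F_{\nu_S}(u/\sqrt k,m)$. Since second derivatives converge, $\Psi_k(m)\ge\Psi_k(0)+\Psi_k'(0)m$ on $[-1,1]$ for large $k$. Here $\Psi_k(0)=1-O(1/k)$ and $\Psi_k'(0)\to a$. This affine function is nonnegative and increasing, so Lemma~\ref{lem:dual} gives $\alpha/\rho\ge\Psi_k(0)+\Psi_k'(0)\sigma/k$.
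\end{proof}

\begin{lemma}\label{lem:profile}
For $\Ex^s_k$, assume $c>1$. Then $g''(0)>0$, and there is $u_0>0$ such that $g>0$ on $(-\infty,u_0)\setminus\{0\}$ and $g<0$ on $(u_0,\infty)$. Both $a_1u_0-1$ and $\psi(1/a_1)-2$ have the sign of $c-c_*$ for $\Th^s_k$, and the sign of $c-c_0$ for $\Ex^s_k$.
\end{lemma}

\begin{proof}
The derivative $\psi'$ is $a_1e^{cz-z^2/2}$ or $(c-z)e^{cz-z^2/2}$. In both cases $g''(0)>0$, the derivative $g'$ is positive on an interval $(0,z_1)$ and negative outside its closure, and $g(+\infty)=-\infty$. This gives $u_0$. It also shows that $a_1u_0-1$ has the sign of $g(1/a_1)=\psi(1/a_1)-2$.

For $\Ex^s_k$ this last quantity is $e^{1-1/(2c^2)}-2$. For $\Th^s_k$, the number $u_0$ solves $\int_0^{u_0}(e^{cz-z^2/2}-1)\,dz=0$, so it increases from $0$ to $\infty$ with $c$. The hazard rate $a_1=\varphi(c)/\Phi(-c)$ also increases. So $a_1u_0$ crosses $1$ exactly once, at $c_*$.
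\end{proof}

\section{Analysis of $\alpha(f_{S,k})$ for general $S$}

In this section we prove Theorem~\ref{thm:main}. Assume that $\sigma\ge(c_0+\epsilon)\sqrt k$ and that $k$ is large. Let $X=2j-k$ for $j\sim\nu_S$, let $\bar\sigma=\E X$, and write $\theta=u/\bar\sigma$. Call $i\ge1$ \emph{active} at $\theta$ if it minimizes $L_i(\theta)/i$. The theorem follows from two lemmas.

\begin{lemma}\label{lem:stat}
There are $\theta^*=(1+O(k^{-0.9}))/\bar\sigma$ and a distribution $\cD^*$ on the levels active at $\theta^*$ such that $\partial_\theta\lambda(\cD^*,\theta^*)=0$. The active set is one level or two adjacent levels, and these have $|2i-k|=O(k^{0.1})$.
\end{lemma}

\begin{lemma}\label{lem:global}
If $\cD$ is supported on levels with $|2i-k|=O(k^{0.1})$, then any critical point of $\lambda(\cD,\cdot)$ with $|u|\le k^{1/4}$ is a global maximum on $[-1,1]$.
\end{lemma}

We start with an expansion. Since $\binom k{j+1}/\binom kj\le e^{-2(x+1)/(k+1)}$ for $j\ge s$, we have
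\[
\nu_S(j)\le\tbinom kj\big/\tbinom ks\le e^{-(x^2-\sigma^2)/(2k+2)}.
\]
Thus $\E e^{(X^2-\sigma^2)/(2k+2)}\le k$, and so $\|X\|_d\le\sigma+O(\sqrt{k(d+\log k)})$. It follows that $\sigma\le\bar\sigma\le\tO(\sigma)$, and that Lemma~\ref{lem:taylor} applies with $A=\tO(\bar\sigma/\sqrt k)$. Writing $F(u,m)=F_{\nu_S}(u/\bar\sigma,m)$, we get
\begin{equation}\label{eq:exp}
F(u,m)=1+um+\frac v2u^2\Big(m^2-\frac1k\Big)+\tO\big(|u|^3(|m|+k^{-1/2})^3\big),\qquad v=\frac{k(\E X^2-k)}{(k-1)\bar\sigma^2}.
\end{equation}
Here $\frac13\le v\le O(\log k)$, because $1-c_0^{-2}>\frac13$. The expansion holds for complex $u,m$ with $|u|(|m|+k^{-1/2})\le k^{-1/20}$, so we may differentiate it using Cauchy's estimates.

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
Let $J=[1-k^{-0.9},1+k^{-0.9}]$ and $u\in J$. The active levels minimize $F(u,m_i)/(1+m_i)$. At $i=h$ this quotient is $1+\tO(1/k)$.

First consider $m=m_i$ with $|m|\ge k^{-0.1}$. Jensen's inequality and Lemma~\ref{lem:cum} give
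\[
\ln F(u,m)\ge m-\frac k{2\bar\sigma^2}m^2-O(k^{-1/2}).
\]
On $(-1,1]$ we have $m-\ln(1+m)\ge(1-\ln2)m^2=m^2/(2c_0^2)$. So the quotient is at least $1+\Omega_\epsilon(k^{-0.2})$, and $i$ is not active.

Next consider real $m$ with $|m|\le2k^{-0.1}$. By \eqref{eq:exp}, $F_{mm}=v+o(1)$. The $m$-derivative of the quotient has the sign of $N(m)=(1+m)F_m-F$. We have $N'=(1+m)F_{mm}=(1+o(1))v$ and $N(0)=u-1+\tO(1/k)$. So the quotient decreases and then increases, with its minimum at
\[
m(u)=(1+o(1))\,\frac{1-u+\tO(1/k)}v .
\]
The active levels are among the two grid points adjacent to $m(u)$. At these points $F_u=m(u)+\tO(1/k)$.

Let $u^*$ maximize $\min_{i\ge1}F(u,m_i)/(1+m_i)$ over $J$. At the left endpoint of $J$ all active levels have $F_u>0$, and at the right endpoint they all have $F_u<0$. So $u^*$ is interior. The active derivatives at $u^*$ are then neither all positive nor all negative, and some mixture of them vanishes.
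\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
For $|u|\le k^{1/4}$ and $m=O(k^{-0.9})$, \eqref{eq:exp} gives $F_{uu}=-v/k+\tO(k^{-5/4})<0$. So $\lambda(\cD,\cdot)$ is concave on this range. For $u\ge k^{1/4}$ and $j\in S$,
\[
\theta(x^2-k)/x\ge\theta x/3\ge k^{1/4}/\tO(1)>2|\xi| .
\]
By Lemma~\ref{lem:decay}, $\lambda(\cD,\cdot)$ decreases there. Replacing $i$ by $k-i$ shows that it increases for $u\le-k^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\mu(\cD^*)\le\sigma/k$, so the two lemmas give
\[
\alpha\le\frac{s\,\lambda(\cD^*,\theta^*)}{\E_{\cD^*}i}=s\min_{i\ge1}\frac{L_i(\theta^*)}i .
\]
With \eqref{eq:easy}, this proves \eqref{eq:main}.

Now let $S$ be an interval. For $i\le h$, Lemma~\ref{lem:decay} gives $L_i'<0$ on $(0,1)$. For an active $i\ge h+1$, log-concavity gives $\frac{i+1}i\le L_i/L_{i-1}\le\frac i{i-1}$. By Lemma~\ref{lem:int}, $L_i'(\theta^*)>0$ unless $i=h+1$ and $h$ is also active. The active levels are adjacent, and their derivatives do not all have the same strict sign. So both $h$ and $h+1$ are active, which is \eqref{eq:root}. At any root of \eqref{eq:root} in $(0,1)$, the same two lemmas give $L_h'<0\le L_{h+1}'$. Thus $L_{h+1}/L_h$ has positive derivative at every root, and the root is unique.

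Finally, \eqref{eq:main} implies $\amm=\alpha$. So Theorem~\ref{thm:fail} shows that $c_0$ cannot be decreased.
\end{proof}

Evaluating \eqref{eq:exp} at the saddle point gives
\begin{equation}\label{eq:second}
\alpha(f_{S,k})=\frac{2s}k\,\rho\,\Big(1-\frac v{2k}+\tO(k^{-3/2})\Big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Use \eqref{eq:easy} if $\sigma\le2\sqrt k$, and \eqref{eq:second} otherwise. For the second claim, take all $2^k$ negation patterns on $k$ variables. This instance has value $\rho$. Local distributions with uniform marginals give it basic LP value at least $\gamma(0)=k/(2s)$. By \cite{STV,FMW}, a single-pass algorithm needs $\Omega(n)$ space to exceed the ratio of value to basic LP value of any fixed instance by a constant.
\end{proof}

\section{Further analyses for every arity}

\subsection{Threshold functions}

We prove Theorem~\ref{thm:th}. Here $s\ge h+2$. Let $\ell=k-1$, $P_i=K^\ell(i,s-1)$ and $R_i=P_{i+1}/P_i$. Changing the bias of one coin, and then using \eqref{eq:der}, gives
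\begin{equation}\label{eq:P}
L_{i+1}-L_i=\theta P_i,\qquad 2L_i'=iP_{i-1}-(k-i)P_i .
\end{equation}
In this subsection $B_i$ is taken with arity $\ell$ and $j=s-1$, and $B_{i+1/2}=(B_i+B_{i+1})/2$.

\begin{lemma}\label{lem:ric}
For $0\le i<s-1$ and $0<\theta<1$,
\[
E_i:=\theta R_i'/R_i=(\ell-i)R_i-(i+1)/R_i-B_{i+1/2}>0 .
\]
In particular $R_i$ increases strictly from $R_i(0)=1$.
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:sys}. Since $i<j$ and $j>\ell-j$, the quantity $B_{i+1/2}$ has positive derivative in $r\ge1$. At a zero of $E_i$ we have $R_i'=0$, so $E_i'=-B_{i+1/2}'<0$. Hence, if $E_i\le0$ somewhere, then $R_i$ decreases from there on. But $P_i=\Theta(q^{j-i})$ as $\theta\to1$, so $R_i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:th}]
\emph{The root.} The ratio $L_{h+1}/L_h$ is $1$ at $\theta=0$ and tends to $\infty$ as $\theta\to1$, so a root exists. By \eqref{eq:P} and $R_{h-1}>1$, we have $L_h'<0$ on $(0,1)$. At a root, Lemma~\ref{lem:int} gives $L_{h+1}'\ge0$. As before, the root $\theta^*$ is unique.

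\emph{The upper bound.} Choose $w\in(0,1]$ so that $\cD^*=(1-w)\delta_h+w\delta_{h+1}$ has $\partial_\theta\lambda(\cD^*,\theta^*)=0$. By \eqref{eq:P},
\[
\frac{2\,\partial_\theta\lambda(\cD^*,\theta)}{P_h}=(1-w)\Big(\frac h{R_{h-1}}-(k-h)\Big)+w\big(h+1-(k-h-1)R_h\big).
\]
This decreases strictly on $(0,1)$. So $\theta^*$ is the unique maximizer on $[0,1]$.

For $0<\theta<1$, the difference $\lambda(\cD^*,\theta)-\lambda(\cD^*,-\theta)$ equals $w(L_{h+1}-L_{h-1})$ for even $k$, and $(2w-1)(L_{h+1}-L_h)$ for odd $k$. For odd $k$ we have $2(L_h'+L_{h+1}')=h(P_{h-1}-P_{h+1})<0$, so $w>\frac12$. The difference is therefore positive in both cases, and $\theta^*$ is the unique maximizer on $[-1,1]$. Hence
\[
\alpha\le\frac{s\,\lambda(\cD^*,\theta^*)}{h+w}=\frac shL_h(\theta^*).
\]

\emph{The criterion.} At $\theta^*$, the sequence $L_i-iL_h/h$ vanishes at $i=h$ and has increments $\theta^*(P_i-P_h)$. These are nonpositive for $i\le h$. For $i\ge h$ they are first nonnegative and then nonpositive, by log-concavity. So the sequence is nonnegative if its last term is, and then \eqref{eq:easy} gives equality.

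Suppose instead that the last term is negative, and let $\cD_t=(1-t)\cD^*+t\delta_k$. Because the maximizer is unique, $\max_\theta\lambda(\cD_t,\theta)=\lambda(\cD_t,\theta^*)+o(t)$. For small $t>0$ the mean level of $\cD_t$ is below $s$, so $\cD_t$ gives a strictly smaller ratio.

\emph{The case $\sigma\ge\sqrt k+1$.} Let $d=\sigma-1$, so that $d^2\ge\ell+1$. We claim that $\theta^*<d/\ell$. Log-concavity of $L_i$ and \eqref{eq:root} give $R_h(\theta^*)\le\frac{h+1}h$. If $d/\ell\le\theta^*$, then Lemma~\ref{lem:ric} at $\theta=d/\ell$ gives
\[
\frac{2\theta d-(2h+1-\ell)(1+\theta^2)}{1-\theta^2}<(\ell-h)\frac{h+1}h-h .
\]
For odd $k$ this says $d^2<\ell$. For even $k$ it says $d^2(\ell^2-2)<\ell^3$, where $\ell\ge3$. Both contradict $d^2\ge\ell+1$, which proves the claim.

So at $\theta^*$ we have $r>1$ and $(k-s)r<s-1$. By \eqref{eq:rec} at $i=\ell$,
\[
\ell/R_{\ell-1}=(s-1)/r+(k-s)r\le\ell .
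\]
By log-concavity, $P_i$ is then nondecreasing in $i$, and the criterion holds.

\emph{The case $\sigma\ge(c_*+\epsilon)\sqrt k$.} By the previous case and compactness, we may assume $\sigma/\sqrt k\to c\in(c_*,1]$. At $\theta=u/\sqrt k$, Lemma~\ref{lem:limit} gives $h(L_{h+1}-L_h)/L_h\to a_1u$. So the unique root satisfies $\sqrt k\,\theta^*\to1/a_1$. Then $L_k/L_h\to\psi(1/a_1)$, which exceeds $2=\lim k/h$ by Lemma~\ref{lem:profile}.
\end{proof}

\subsection{Exact weight functions}

We use the distribution on the two extreme levels that \cite{BHP} used for $\sigma=1$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $\cD^*=\frac{k-s}k\delta_0+\frac sk\delta_k$. Then $\gamma(\mu(\cD^*))=1$, and the claimed value is $\max_\theta\lambda(\cD^*,\theta)$. Fix a maximizer $\theta$. It suffices to show that $L_i(\theta)$ is concave in $i$, since we can then apply Lemma~\ref{lem:dual} to the chord from $L_0$ to $L_k$.

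With $\theta=\tanh t$, the function $\lambda(\cD^*,\theta)$ is proportional to $\cosh(\sigma t+\artanh\frac\sigma k)/\cosh^kt$. So the maximizer has $0<t<\infty$, and by subadditivity of $\tanh$,
\[
k\theta=\sigma\tanh(\sigma t+\artanh\tfrac\sigma k)\le\sigma(\sigma\theta+\sigma/k).
\]
Thus $k\theta\le\sigma^2/(k-\sigma^2)$. Either hypothesis of the theorem now gives $\sigma+2k\theta\le\sqrt k$.

Fix $i\le k-2$, and let $e_j=K^{k-2}(i,j)$. Then
\[
L_{i+2}-2L_{i+1}+L_i=\theta^2(e_{s-2}-2e_{s-1}+e_s).
\]
Put $Y=se_s/e_{s-1}$ and $Z=(k-s)e_{s-2}/e_{s-1}$. Apply \eqref{eq:rec} and log-concavity in arity $k-2$, with the roles of $i$ and $j$ exchanged. This gives
\[
|Y-Z|\le\frac{2\theta(k-2)+\sigma(1+\theta^2)}{1-\theta^2}\le\sigma+2k\theta\le\sqrt k,\qquad 4YZ\le(k-2)^2-\sigma^2 ,
\]
where we used $\sigma\theta+k\theta^2\le2$. With $c=\sigma/\sqrt k\le1$ and $k\ge5$, it follows that
\[
(Y+Z)^2\le(k-2)^2+k(1-c^2)\le(k-c-c^2)^2 .
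\]
Hence $k(Y+Z)-\sigma(Y-Z)\le k^2-\sigma^2$. This is the same as $Y/s+Z/(k-s)\le2$, which is the required concavity.
\end{proof}

\section{Threshold functions near majority: Proving Theorem~\ref{thm:maj}}

In this section $f=\Th^s_k$, $\sigma=O(\sqrt k)$ and $\theta=u/\sqrt k$. Parts (i) and (ii) rest on two matching analytic lemmas, which we prove in Appendix~\ref{app}. Write $t_+=\max\{t,0\}$.

\begin{lemma}\label{lem:bern}
Let $\Lambda\to\infty$. Suppose $W$ is entire, $|W|\le1$ on $[-\Lambda,\Lambda]$, and
\[
\ln|W(u)|\le(1+o(1))\Lambda+\tfrac12(-\re u^2)_+\qquad\text{for complex }|u|\le\Lambda .
\]
Then $|W'(0)|\le(2+o(1))\sqrt{\Lambda/\pi}$.
\end{lemma}

\begin{lemma}\label{lem:omega}
Fix $0<\delta<\frac12$ and let $\tau\to\infty$. There is a positive measure $\omega$ on $\{\delta\le|m|\le1\}$, of mass $\|\omega\|\le e^{(\pi/2+o(1))\tau}$, such that
\[
\int m\,d\omega=(1+o(1))\sqrt{\frac{4\pi\tau}{1+2\delta}},\qquad \sup_{u\in\R}\Big|\int\big(\Phi(um)-\tfrac12\big)\,d\omega\Big|\le1+o(1).
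\]
\end{lemma}

We also need a normal approximation that holds for all noise rates.

\begin{lemma}\label{lem:normal}
Fix $\delta>0$. Uniformly over $|u|\le\sqrt k$, $\delta\le|m|\le1$ and $|m_i-m|\le2/k$, we have $L_i=\Phi(um-\sigma/\sqrt k)+O(k^{-1/2})$. If $\sigma=1$, then $L_i=\Phi(um)+\tO(1/k)$.
\end{lemma}

\begin{proof}
For $|u|\ge\log k$, both sides are within $k^{-\omega(1)}$ of $\mathbf 1[um>0]$, by Hoeffding's inequality. For $|u|\le\log k$, the first claim follows from the Berry--Esseen theorem. If $\sigma=1$, then \eqref{eq:P}, Stirling's formula and Lemma~\ref{lem:cum} with $x=0$ give
\[
L_{i+1}-L_i=\tfrac{2u}k\varphi(um_i)+\tO(k^{-2})=\Phi(um_{i+1})-\Phi(um_i)+\tO(k^{-2})
\]
for all $i$. Sum between $k-i$ and $i$, and use $L_i+L_{k-i}=1$.
\end{proof}

Given a positive measure $\omega$ on $[-1,1]$ with $\|\omega\|\le1$, define $\cD_\omega$ as follows. Split the mass at each $m$ between the two adjacent grid points, preserving the mean, and add $(1-\|\omega\|)\,\cU$. The last part contributes nothing to $\mu$ or to $\lambda-\rho$. If $\int m\,d\omega=\sigma/k$, then $\gamma=1$ and so $\alpha\le\max_\theta\lambda(\cD_\omega,\theta)$.

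\begin{proof}[Proof of Theorem~\ref{thm:maj}(i) and (ii)]
Let $\eta=1/k$ if $\sigma=1$, and $\eta=\sigma/\sqrt k$ otherwise. Let $\Lambda=\ln(1/\eta)$. Then $\Lambda\to\infty$, $\Lambda\le\ln k$, and $\Lambda\sigma/\sqrt k\to0$. Both parts assert that $\alpha-\rho=(1+o(1))\sigma/(k\sqrt{8\Lambda})$.

\emph{Upper bound.} Take $\omega$ from Lemma~\ref{lem:omega} with $\tau=2(1-\delta)\Lambda/\pi$, so that $\|\omega\|\le\eta^{-1+\delta/2}$. Let $b=(\sigma/k)/\int m\,d\omega$. Since $b\le\eta$, the measure $b\omega$ has mass at most $1$. On its support, Lemma~\ref{lem:normal} gives $L_i-\rho=\Phi(um)-\frac12+O(\eta^{1-o(1)})$. Therefore $\cD_{b\omega}$ shows that
\[
\alpha-\rho\le(1+o(1))\,b=(1+o(1))\frac\sigma k\sqrt{\frac{1+2\delta}{8(1-\delta)\Lambda}} .
\]
Now let $\delta\to0$.

\emph{Lower bound.} Fix $0<t<1$, and suppose that $\alpha-\rho<\epsilon:=t\sigma/(k\sqrt{8\Lambda})$ along a subsequence. Take $\cD$ with $\max_\theta\lambda(\cD,\theta)\le(\rho+\epsilon)\gamma(\mu(\cD))$. Evaluating at $\theta=0$ gives $\mu(\cD)\ge(1-o(1))\sigma/k$. After mixing with $\cU$ if needed, we have
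\[
\mu(\cD)=(1-o(1))\sigma/k,\qquad \max_\theta\lambda(\cD,\theta)\le\rho+\epsilon .
\]
Split $L_i-\rho=V_i(u)+W_i(u)$ into its even and odd parts in $u$. Let $V$ and $W$ be their averages under $\cD$. Then
\begin{equation}\label{eq:VW}
V(u)+|W(u)|\le\epsilon\qquad\text{for real }|u|\le\sqrt k .
\end{equation}

We first show that
\begin{equation}\label{eq:two}
|W|\le(1+o(1))\epsilon\ \text{ on }[-\Lambda,\Lambda],\qquad \E_\cD\,m_i^2+1/k=O(\sqrt\Lambda\,\epsilon/\eta).
\end{equation}
If $\sigma=1$, then $V=0$ and both claims are immediate. Otherwise let $\nu$ be $\cU$ conditioned on $|2j-k|<\sigma$. This event has probability $1-2\rho=\Theta(\eta)$, and
\[
V_i=(\tfrac12-\rho)\big(1-F_\nu(u/\sqrt k,m_i)\big).
\]
Under $\nu$ we have $\E X=0$ and $|X|=o(\sqrt k)$. By Lemma~\ref{lem:taylor}, there is an absolute constant $u_1>0$ such that
\[
1-F_\nu\ge u^2(m_i^2/4-1/k)\qquad\text{whenever }|u|(|m_i|+k^{-1/2})\le2u_1 .
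\]
For the other real $u$ with $|u|\le\Lambda$, we have $|um_i|\ge u_1$. Lemma~\ref{lem:cum} then gives $F_\nu=e^{-u^2m_i^2/2+o(1)}<1$. Hence $V\ge-O(\eta\Lambda^2/k)=-o(\epsilon)$ on $[-\Lambda,\Lambda]$, and $V(u_1)\ge\Omega(\eta)\E_\cD m_i^2-O(\eta/k)$. With \eqref{eq:VW}, this proves \eqref{eq:two}.

Next let $a=\rho\,\E_{\nu_S}X/\sqrt k$, which tends to $1/\sqrt{2\pi}$. We claim that for complex $|u|\le\Lambda$,
\begin{equation}\label{eq:odd}
|W_i(u)-aum_i|\le O(\Lambda^5)\,(m_i^2+1/k)\,e^{(-\re u^2)_+/2}.
\end{equation}
If $|m_i|\le\Lambda^{-2}$, this follows from Lemma~\ref{lem:taylor}. For all $i$, Lemma~\ref{lem:cum} gives $|P_i|=O(k^{-1/2})e^{(-\re u^2)_+/2}$. Summing \eqref{eq:P} gives
\[
|W_i|=\tfrac12|L_i-L_{k-i}|=O(\Lambda)e^{(-\re u^2)_+/2},
\]
which covers $|m_i|\ge\Lambda^{-2}$.

Average \eqref{eq:odd} over $\cD$, and note that $|au\mu(\cD)|=O(\Lambda^2\epsilon)$. By \eqref{eq:two}, the function $W/((1+o(1))\epsilon)$ satisfies the hypotheses of Lemma~\ref{lem:bern}. Since $W'(0)=a\mu(\cD)$, we get
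\[
\frac{(1-o(1))\,\sigma}{k\sqrt{2\pi}}\le2\epsilon\sqrt{\Lambda/\pi}=\frac{t\,\sigma}{k\sqrt{2\pi}} .
\]
This contradicts $t<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj}(iii)]
Write $\kappa=\kappa(c)$. The quotient in its definition is $(\E\psi(uM)-1)/\E M$. Taking $u=u_0$ shows $\kappa\ge\min\{1,a_1u_0\}>0$.

For the upper bound, fix $M$ and delete from its law the mass in $(-\delta,\delta)$. Since $\psi$ is bounded and $\psi(0)=1$, the quotient changes by $o(1)$ as $\delta\to0$, uniformly in $u$. Scale the remaining measure $\omega$ so that $\int m\,d\omega=\sigma/k$, and apply Lemma~\ref{lem:normal} to $\cD_\omega$. Together with \eqref{eq:easy}, this gives $\alpha/\rho\le1+(\kappa+o(1))\sigma/k$.

For the lower bound, every $M$ in $[-1,1]$ satisfies $\sup_u\E[\psi(uM)-1-\kappa M]\ge0$; if $\E M\le0$, take $u=0$. The laws of $M$ form a compact convex set. So for each small $t>0$, the minimax theorem gives a finitely supported $\pi$ with
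\[
\Psi(m):=\E_\pi\psi(um)\ge1+\kappa m-t^2\qquad\text{on }[-1,1].
\]
Define $y$ by $(1-t)\Psi'(0)+ta_1y=(1-t)\kappa$. For large $U$, let $\pi_U$ be the distribution on $\{\pm U\}$ with mean $y$, and let $\pi'=(1-t)\pi+t\pi_U$. Write $\psi_e,\psi_o$ for the even and odd parts of $\psi-1$. Then
\begin{gather*}
\E_{\pi'}\psi(um)-1-(1-t)\kappa m=t\psi_e(Um)+T(m),\\
T(m)=(1-t)(\Psi(m)-1-\kappa m)+\tfrac{ty}U\psi_o(Um).
\end{gather*}
Since $\psi_e'(z)=a_1e^{-z^2/2}\sinh(cz)$, we have $\psi_e(z)\ge b\min\{z^2,1\}$ for some $b=b(c)>0$. Also $T(0)=T'(0)=0$, $|T''|=O(U)$, and $T\ge-t^2-O(1/U)$. So $t\psi_e(Um)+T(m)$ is at least $(tbU^2-O(U))m^2$ for $|m|\le1/U$, and at least $tb-t^2-O(1/U)$ otherwise. For $t<b$ and large $U$, Lemma~\ref{lem:limit} applies with $a=(1-t)\kappa$. Let $t\to0$.
\end{proof}

\section{Incompleteness of the max-min method: Proving Theorem~\ref{thm:fail}}

\subsection{The predicate $\Ex^3_4$}

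Let $A_\theta(i)=1-\theta^4+(i-2)(\theta-\theta^3)$. Direct expansion gives $4L_i=A_\theta(i)$ for $i=0,2,4$, and
\[
4L_1=A_\theta(1)-2\theta^3(1-\theta),\qquad 4L_3=A_\theta(3)+2\theta^3(1+\theta).
\]
Note that $A_\theta(3)=(1+\theta)(1-\theta^3)<\frac43$. Let $a$ be the maximum in the theorem, attained at $\theta_1$. Evaluating at $\theta=0.425$ gives $1.287<4a<\frac43$.

Let $\pi$ put weights proportional to $2$ and $\theta_1^3(1-\theta_1)$ on $\theta_1$ and $-1$. Then $\E_\pi\theta^3(1-\theta)=0$, so $4\E_\pi L_i\ge\E_\pi A_\theta(i)\ge0$ for all $i$. Also $\E_\pi A_\theta(3)=4a$. By Lemma~\ref{lem:dual}, $\alpha\ge a$.

For $0\le y\le\frac13$, let $\cD_y=y(\delta_1+2\delta_4)+\frac{1-3y}2(\delta_2+\delta_4)$. It has $\gamma=1$, and
\[
4\lambda(\cD_y,\theta)=(1+\theta)(1-\theta^3)-2y\theta^3(1-\theta).
\]
For $y=a$, this is at most $4a$ on $[0,1]$ by the definition of $a$. On $[-1,0]$ it is convex, with endpoint values $4a$ and $1$. So $\alpha=a$.

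For a fixed $\theta\le0$, the choice $y=0$ gives $4\lambda\le1$. For a fixed $\theta\ge0$, the choice $y=\frac13$ gives $4\lambda=1+\theta-\frac53\theta^3-\frac13\theta^4$. This is concave, and its tangent at $0.424$ bounds it by $1.2866$. So $\amm<\alpha$.

\subsection{Large arity}

By passing to subsequences, we may assume that $c_k=\sigma/\sqrt k$ converges to some $c$. Write $\theta=u/\sqrt k$. We use two kinds of test distributions. The first is $\cD_1=(1-\frac\sigma k)\,\cU+\frac\sigma k\delta_k$, which has $\gamma=1$ and $\lambda-\rho=\frac\sigma k(L_k-\rho)$. The second is $\cD^{(t)}$, the mean-zero distribution on $m\in\{-t,1\}$, rounded to the grid. It has $\gamma=1/(1+\sigma/k)$.

\paragraph{Thresholds with $c=0$.} Let $C$ be a large constant, and apply Lemma~\ref{lem:normal}. If $u\le Cc_k^{1/3}$, then $\cD_1$ has ratio at most $\rho+O(c_k^{1/3}\sigma/k)$. Otherwise
\[
\lambda(\cD^{(1/2)},\theta)=\tfrac23\Phi(-u/2)+\tfrac13\Phi(u)+O(c_k)\le\tfrac12-\Omega(\min\{u,1\}^3)+O(c_k),
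\]
so $\cD^{(1/2)}$ has ratio below $\rho$. Thus $\amm-\rho=O(c_k^{1/3}\sigma/k)$, which is $o(\alpha-\rho)$ by Theorem~\ref{thm:maj}. For majority this bound is $O(k^{-7/6})$.

\paragraph{The remaining cases.} Now either $f=\Th^s_k$ and $0<c<c_*$, or $f=\Ex^s_k$ and $1<c<c_0$. By Lemma~\ref{lem:profile}, $a_1u_0<1$. Moreover $\psi'>0$ on $(-\infty,u_0]$; for $\Ex^s_k$ this holds because $u_0<1/c<c$. Two lemmas finish the proof.

\begin{lemma}\label{lem:pure}
$\amm/\rho\le1+(a_1u_0+o(1))\sigma/k$.
\end{lemma}

\begin{lemma}\label{lem:mixed}
There is $a>a_1u_0$ with $\alpha/\rho\ge1+(a-o(1))\sigma/k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pure}]
Consider any sequence $\theta_k=u_k/\sqrt k$, and pass to a subsequence with $u_k\to u\in[-\infty,\infty]$. For finite $u$ and $m_i\to m$, Lemma~\ref{lem:limit} gives $L_i/\rho\to\psi(um)$. For infinite $u$, this limit still holds for thresholds when $m\ne0$, by Lemma~\ref{lem:normal}. It holds for $\Ex^s_k$ when $i\in\{0,k\}$, because there $L_i/\rho=(1-\theta^2)^{k-s}(1\pm\theta)^\sigma\to0$.

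If $u\le u_0$, use $\cD_1$ and the bound $\psi(u)\le\psi(u_0)=1+a_1u_0$. If $u>u_0$, use $\cD^{(t)}$. Its ratio, divided by $\rho$, tends to $(\psi(-tu)+t\psi(u))/(1+t)$. For finite $u$ this is $1+tg(u)+O(t^2)$, which is below $1$ for small $t$. For $u=\infty$ it is below $1$ if we take $t$ small for thresholds, and $t=1$ for $\Ex^s_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
Take $U$ large and $y=U+u_0+1$. Let $\pi_t$ put mass $1-t$ on $u_0+ty$ and mass $t$ on $-U$. Its mean is $u_0+t-t^2y$. The function $\Gamma(t,m)=\E_{\pi_t}g(um)/m^2$ is smooth. By Lemma~\ref{lem:profile}, $\Gamma(0,m)>0$ on $[-1,1)$ and $\Gamma(0,1)=0$. Since $\psi\ge0$,
\[
\partial_t\Gamma(0,1)=yg'(u_0)+g(-U)\ge y\psi'(u_0)-1-a_1(u_0+1)>0
\]
for large $U$. So $\Gamma(t,\cdot)>0$ on $[-1,1]$ for small $t>0$. Apply Lemma~\ref{lem:limit} with $a=a_1(u_0+t-t^2y)\in(a_1u_0,1)$.
\end{proof}

\section*{Discussion}

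The formula for $\kand$ extends to all symmetric predicates outside a window of width $O(\sqrt k)$ around the middle level, and the width we obtain is asymptotically optimal. Inside the window our results are not complete. For an arbitrary set $S$ there, we determine $\alpha$ only up to a factor $1+O(k^{-1/2})$. We have no closed form for $\kappa(c)$ when $c<c_*$. We also have not made ``sufficiently large $k$'' in Theorem~\ref{thm:main} explicit.

\appendix
\section{Proofs of the two analytic lemmas}\label{app}

We use the classical theorems of Bernstein, Paley--Wiener and Phragm\'en--Lindel\"of; see \cite{Boas}.

\begin{proof}[Proof of Lemma~\ref{lem:bern}]
Write the term $(1+o(1))\Lambda$ of the hypothesis as $\pi\tau/2$, and let $M=\Lambda/(2\sqrt\tau)\to\infty$. The subharmonic function $U(z)=\tau^{-1}\ln|W(2\sqrt\tau z)|$ satisfies $U\le0$ on $[-M,M]$, and
\[
U(z)\le\tfrac\pi2+2(-\re z^2)_+\qquad\text{for }|z|\le M .
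\]
Let $\Omega$ be the upper half-plane with the two slits $\{e^{\ii\pi/4}t:t\ge1\}$ and $\{e^{3\ii\pi/4}t:t\ge1\}$ removed. Using principal square roots, define a harmonic function on $\Omega$ by
\[
H(z)=\re\int_0^z2\Big(e^{-\ii\pi/4}\sqrt{1+\ii w^2}-e^{\ii\pi/4}\sqrt{1-\ii w^2}\Big)\,dw .
\]
It has the following properties.
\begin{itemize}
\item On $\R$ the integrand is imaginary, so $H=0$.
\item On both sides of each slit, $H=\int_0^12\sqrt{1-t^2}\,dt=\pi/2$.
\item For large $|w|$, the integrand is $-4w+O(|w|^{-3})$ between the slits, and $\pm2\ii/w+O(|w|^{-3})$ in the two outer sectors. Integrating radially gives $H(z)=2(-\re z^2)_++O(1)$.
\item Near $0$, $H(z)=2\sqrt2\,\im z+O(|z|^3)$.
\end{itemize}
So on the boundary of $\Omega\cap\{|z|<M\}$, the function $U-H$ is at most $0$ on the diameter and the slits, and at most an absolute constant on the arc. By the maximum principle, $U-H$ is at most a constant times the harmonic measure of the arc in the half-disc. For $|z|\le1$ this measure is $O(\im z/M)$.

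Substitute $z=w/(2\sqrt2\,\tau)$, and argue in the same way for $W(-u)$. We obtain
\[
\ln|W(w/\sqrt{2\tau})|\le|\im w|+o(1),
\]
locally uniformly in $w\in\mathbb C$. These functions of $w$ form a normal family. Every limit is entire and bounded by $e^{|\im w|}$, so by Bernstein's inequality its derivative at $0$ has modulus at most $1$. Hence $|W'(0)|\le(1+o(1))\sqrt{2\tau}=(2+o(1))\sqrt{\Lambda/\pi}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:omega}]
\emph{The function.} Let $Q(u)=u^2/4+\ii\tau$. On $\R$ we have $\re\sqrt Q>0$, and by scaling
\[
\mathcal V:=\int_\R|Q^{-1/4}(Q^{-1/4})''|\,du=O(1/\tau).
\]
By the Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{Olver}, the equation $y''=Qy$ has a solution $Q^{-1/4}e^{-\int_0^u\sqrt Q}(1+\varepsilon(u))$ with $|\varepsilon|,\,|Q^{-1/2}\varepsilon'|\le e^{\mathcal V}-1$ on $\R$. This solution is entire. Normalize it so that $y(0)=1$. Since $Q$ is even and $|Q|\ge|Q(0)|$, we have, uniformly on $\R$,
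\[
|y(u)y(-u)|\le1+o(1),\qquad y'/y=-(1+o(1))\sqrt Q .
\]
Put $y^*(u)=\overline{y(\bar u)}$ and
\[
W_0(u)=\frac{y(-u)y^*(u)-y(u)y^*(-u)}{2\ii}.
\]
This function is entire and odd. On $\R$ it is real, $|W_0|\le1+o(1)$, and $W_0'$ grows at most linearly. Also $W_0'(0)=-2\im y'(0)=(1+o(1))\sqrt{2\tau}$.

\emph{Its growth.} On a ray, $Y(t)=y(e^{\ii\vartheta}t)$ solves $Y''=VY$, where $V=e^{2\ii\vartheta}Q(e^{\ii\vartheta}t)$. For a positive function $N(t)$, the energy $\mathcal E=|Y'|^2+N|Y|^2$ satisfies
\[
(\ln\mathcal E)'\le|V+N|/\sqrt N+(N')_+/N .
\]
Taking $N=t^2/4+\tau$ shows that $|y|+|y'|\le e^{(1/4+o(1))|u|^2}$ as $|u|\to\infty$, for fixed $\tau$.

On the diagonals, where $u^2$ is imaginary, $V=-t^2/4\pm\tau$ is real. Taking $N=\max\{1,|V|\}$ gives
\[
\mathcal E(t)=O\big(\tau N(t)\big)\exp\Big(2\int_0^\infty\sqrt{V_+}\Big).
\]
The integral is $\pi\tau/2$ for the plus sign and $0$ for the minus sign. Conjugation exchanges the two signs and negation preserves them, so each product in $W_0$ has one factor of each kind. Hence, on the diagonals,
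\[
|W_0|+|W_0'|\le\tau^{O(1)}(1+|u|)\,e^{\pi\tau/2}.
\]

\emph{The measure.} Let $\zeta(u)=\E e^{-Tu^2/2}$, where $T$ has a fixed smooth density supported in $[\delta,2\delta]$. Then $\zeta(0)=1$ and $0<\zeta\le1$ on $\R$. On the diagonals, $\zeta$ and $\zeta'$ decay faster than any power.

Put $W=W_0\zeta$, and write the even function $W'$ as $W'(u)=\Theta(u^2/2)$. Then $\Theta$ is entire, of exponential type at most $1+2\delta$. On the imaginary axis $|\Theta(w)|\le e^{(\pi/2+o(1))\tau}/(1+|w|^2)$. As $w\to+\infty$, $|\Theta(w)|\le e^{-(\delta-o(1))w}$. By the Paley--Wiener and Phragm\'en--Lindel\"of theorems,
\[
\Theta(w)=\int_\delta^{1+2\delta}e^{-zw}\phi(z)\,dz
\]
for a real function $\phi$. Fourier inversion gives $\|\phi\|_\infty\le e^{(\pi/2+o(1))\tau}$. Integrating in $u$,
\[
W(u)=\int_\delta^{1+2\delta}\sqrt{2\pi/z}\,\big(\Phi(u\sqrt z)-\tfrac12\big)\phi(z)\,dz .
\]
Let $\omega$ be the image of $\sqrt{2\pi/z}\,|\phi(z)|\,dz$ under the map $z\mapsto\operatorname{sgn}(\phi(z))\sqrt{z/(1+2\delta)}$. It has the required support and mass, and
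\[
\int\big(\Phi(um)-\tfrac12\big)\,d\omega=W\big(u/\sqrt{1+2\delta}\big).
\]
This gives the bound on the supremum. Differentiating at $u=0$ gives the value of $\int m\,d\omega$.
\end{proof}

\end{document}
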